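\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{pdfborder={0 0 0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\gdel}{{}^g\mspace{-4mu}\Delta}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[The Delta Theorem by the moment curve]
{The Delta Theorem: A short proof by way of the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maehara's conjecture of 1987 asserts that a graph with $n$ vertices and
minimum degree $\delta$ has a faithful orthogonal representation in
dimension $n-\delta$. H.~Tracy Hall proved it in 2026, in a stronger form,
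by showing that the random construction of Lov\'asz, Saks, and Schrijver
succeeds on every greedy vertex ordering. His proof uses a diagram calculus
to isolate a leading monomial in polynomials of exponential size.
A short proof of the full theorem is given here.
The construction is run once on points of the moment curve, and a
Gram--Schmidt step shows inductively that all of the relevant spans converge
to members of one coordinate flag. This single successful run implies success
with probability~$1$. The same calculation gives an explicit rational
representation, and it gives the minimum degree bound over every infinite field.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An orthogonal representation of a graph $G$, a notion that goes back to
L\'aszl\'o Lov\'asz \cite{L1979}, assigns vectors to the vertices so that
distinct non-adjacent vertices receive orthogonal vectors. It is
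\emph{faithful} if adjacent vertices never do.
Lov\'asz, Michael Saks, and Alexander Schrijver \cite{LSS1989,LSS2000}
(abbreviated LSS) studied the process that picks the vectors one at a time,
each at random subject to its required orthogonalities with earlier vectors.
For a graph with $n$ vertices and vertex connectivity $\kappa(G)$, they
proved that the outcome in dimension $n-\kappa(G)$ is almost surely faithful.
They also recorded the conjecture of Hiroshi Maehara that a faithful
representation exists in dimension $n-\delta(G)$, where $\delta(G)$ is the
minimum degree. In combinatorial matrix theory a weaker statement became
known as the Delta Conjecture \cite{AIM2006} and a stronger one as the
Strong Delta Conjecture \cite{BBF2013}. Partial results can be found in
\cite{BFHRS2008,BFGL2025}.

All three conjectures were settled by H.~Tracy Hall \cite{Hall2026}, who
discovered that the LSS process still succeeds in the smaller dimension if
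the vertices are taken in a greedy order. His proof parametrizes each step
by an alternating tensor and expands each inner product as a sum over the
labelings of a tree, called a hanging garden, which may have exponentially
many nodes. A lexicographic term order is then introduced, and the leading
monomial is shown to arise from just one labeling.

The proof given here follows subspaces instead of polynomials.
The random choices are replaced by points $(1,s,\dots,s^{d-1})$ of the moment
curve, with $s$ small. For each relevant set of $m$ vertices, the span of the
resulting vectors is then close to the span of the first $m$ coordinate
vectors. Since the limit depends only on $m$, the statement passes from one
vertex to the next by a three-line calculation. No inner product is
expanded, so the question of cancellation does not arise, and tensors,
diagrams, and term orders are not needed. Beyond elementary linear algebra
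and probability, the only fact used is that the zero set of a nonzero real
polynomial has Lebesgue measure zero.

Several ingredients come from earlier work. The theorem, its terminology,
and the deduction of its corollary are Hall's. So is the counting property of
greedy orderings in Proposition~\ref{prop:admissible}, which appears in
another form in \cite[\S5.4]{Hall2026}. The coordinate flag is a geometric
counterpart of his leading monomial, which gives the index $s$ to the $s$th
earlier non-neighbor of a vertex, and parameters of widely separated sizes
are mentioned in \cite[\S6.5]{Hall2026}. The idea of writing the random
process as a polynomial map is due to LSS \cite{LSS1989}; see also the account
by Steven Gortler and Louis Theran \cite[\S2]{GT2023}. Whatever is needed from
these sources is proved below. The new ingredient is Lemma~\ref{lem:flag}.

Section~\ref{sec:back} fixes notation, and Section~\ref{sec:statement}
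states the theorem and its corollary. Section~\ref{sec:moment} contains the
entire proof. Section~\ref{sec:more} adds remarks and two by-products.

\section{Background}
\label{sec:back}

\subsection{Notation and conventions}
Write $[j]=\{1,\dots,j\}$, with $[0]=\emptyset$. The graph $G$ is simple and
has vertex set $[n]$, so that choosing a vertex ordering amounts to numbering
the vertices. Adjacency is written $i\sim j$. The earlier non-neighbors of
$j$, and their number, are
\[
W_j=\{\,i<j : i\not\sim j\,\},\qquad k_j=|W_j|.
\]
Vertex $j$ is represented by a column vector $x_j\in\R^d$, and the
\emph{vectors of} a set $A\subseteq[n]$ are the $x_a$ with $a\in A$.
Independence always means linear independence. The Gram matrix is
$T=[x_i^\top x_j]$, and $T[A]$ is its principal submatrix on $A$.
The standard basis of $\R^d$ is $e_1,\dots,e_d$.

\subsection{Nullity parameters}
A symmetric $n\times n$ matrix $T$ has \emph{pattern} $G$ if its nonzero
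off-diagonal entries lie exactly at the edges of $G$. It has the
\emph{Strong Arnold Property} (SAP) if no nonzero symmetric $X$ satisfies
$T\circ X=I\circ X=TX=0$, where $\circ$ is the entrywise product.
It is \emph{upper-zero generic} \cite{Hall2026} if its diagonal has no zero
and, for each $j$, the rows $i<j$ with $T_{ij}=0$ are independent.

The largest nullity of a real symmetric matrix with pattern $G$ is $\M(G)$.
Restricting to positive semidefinite matrices, which are the Gram matrices of
faithful orthogonal representations, gives $\M_+(G)$. Among positive
semidefinite matrices, requiring SAP gives $\nu(G)$ \cite{CdV1998}, and
requiring upper-zero genericity in some vertex ordering gives $\M_+^u(G)$.
The Delta Conjecture, Maehara's Conjecture, and the Strong Delta Conjecture
state that $\delta(G)$ is at most $\M(G)$, $\M_+(G)$, and $\nu(G)$,
respectively.

\section{Statements of results}
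\label{sec:statement}

\subsection{Uniform LSS and strong success}
The process called \emph{uniform LSS} chooses $x_1,\dots,x_n\in\R^d$ in
turn. At step $j$, let $S_j$ be the orthogonal complement of the span of the
vectors of $W_j$. If those vectors are dependent, or if $S_j=\{0\}$, then
$x_j=0$. Otherwise $x_j$ is a random nonzero vector of $S_j$. Its length is
immaterial. Its direction, conditional on the earlier directions, may be
uniform on the unit sphere of $S_j$ or may have any density with respect to
that uniform distribution.

\begin{definition}
Uniform LSS \emph{succeeds strongly} if $k_j<d$ for all $j$ and, with
probability $1$, each of the following sets has independent vectors:
\begin{equation}
\label{eq:sets}
W_j\quad(j\in[n]),\qquad\qquad W_j\cup\{i\}\quad(i<j,\ i\sim j).
\end{equation}
\end{definition}

\subsection{Greedy orderings}
The ordering is \emph{greedy}, or a maximum cardinality search ordering
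\cite{TY1984}, if for all $i\le j$ the vertex $i$ has at least as many
neighbors in $[i-1]$ as $j$ has. In terms of non-neighbors this reads
\begin{equation}
\label{eq:greedy}
k_i\le |W_j\cap[i-1]|\qquad(i\le j).
\end{equation}
Every graph has such an ordering, obtained by always choosing a remaining
vertex with the most neighbors among those already chosen. The
\emph{greedegree} $\gdel(G)$ is the largest degree that the last vertex of a
greedy ordering can have.

\subsection{Statement of main results}

\begin{theorem}[Main Theorem of \cite{Hall2026}]
\label{thm:main}
If the vertices $1,\dots,n$ of $G$ are in greedy order and $d=n-\deg(n)$,
then uniform LSS in $\R^d$ succeeds strongly.
\end{theorem}

\begin{corollary}[Hall]
\label{cor:main}
Under the same hypotheses, uniform LSS almost surely produces a faithful
orthogonal representation whose Gram matrix is upper-zero generic and has
SAP. Consequently every graph satisfies
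\[
\delta(G)\le\gdel(G)\le\M_+^u(G)\le\nu(G)\le\M_+(G)\le\M(G).
\]
\end{corollary}

\section{The moment curve construction}
\label{sec:moment}

Throughout this section the ordering is greedy and $d=n-\deg(n)=k_n+1$.

\subsection{Admissible sets}

\begin{definition}
A set $A\subseteq[n]$ is \emph{admissible} if $|A|\le d$ and
\[
k_a\le|A\cap[a-1]|\qquad\text{for every }a\in A.
\]
\end{definition}

Deleting the largest element of an admissible set leaves an admissible set.

\begin{proposition}
\label{prop:admissible}
Every $k_j$ is less than $d$, and every set in \eqref{eq:sets} is admissible.
\end{proposition}

\begin{proof}
By \eqref{eq:greedy}, $k_j\le|W_n|=d-1$. A set $A$ in \eqref{eq:sets}
therefore has at most $d$ elements. It also satisfies
$W_j\subseteq A\subseteq[j]$, so for $a\in A$ the inequality
\eqref{eq:greedy} gives $k_a\le|W_j\cap[a-1]|\le|A\cap[a-1]|$.
\end{proof}

\subsection{Convergence to the coordinate flag}
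Let $\gamma(s)=(1,s,\dots,s^{d-1})^\top$ be the moment curve. For a
parameter $0<t<1$, define $t_n,\dots,t_0$ by
\[
t_n=t,\qquad t_{j-1}=t_j^{\,d}.
\]
Write $P_A$ for the matrix of orthogonal projection onto the span of the
vectors of $A$, with $P_\emptyset=0$, and define $x_1,\dots,x_n$ in turn by
\begin{equation}
\label{eq:run}
x_j=(I-P_{W_j})\,\gamma(t_j).
\end{equation}
Let $D_m$ be the diagonal matrix that projects onto the span of
$e_1,\dots,e_m$, with $D_0=0$. The notation $O(\cdot)$ is entrywise and
refers to $t\to0$ with $G$ fixed.

\begin{lemma}[Flag Lemma]
\label{lem:flag}
Let $0\le j\le n$, and let $A\subseteq[j]$ be admissible with $|A|=m$.
Then the vectors of $A$ given by \eqref{eq:run} are independent for all
sufficiently small $t$, and
\[
P_A=D_m+O(t_j).
\]
\end{lemma}

\begin{proof}
The proof is by induction on $j$. For $j=0$ the set $A$ is empty and the
claim is trivial. Let $j\ge1$. If $j\notin A$, the claim follows from the case
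$j-1$, because $t_{j-1}\le t_j$.

Suppose that $j\in A$, and put $B=A\setminus\{j\}$. Both $B$ and $W_j$ are
admissible subsets of $[j-1]$, so by induction
\[
P_B=D_{m-1}+O(t_j^{\,d}),\qquad P_{W_j}=D_{k_j}+O(t_j^{\,d}).
\]
Admissibility of $A$ gives $k_j\le m-1$ and $m\le d$. By these two
inequalities, in that order, the component of $x_j$ orthogonal to the vectors
of $B$ is
\begin{align*}
(I-P_B)\,x_j
&=(I-D_{m-1})(I-D_{k_j})\,\gamma(t_j)+O(t_j^{\,d})\\
&=(I-D_{m-1})\,\gamma(t_j)+O(t_j^{\,d})\\
&=t_j^{\,m-1}u,\qquad\text{where }u=e_m+O(t_j).
\end{align*}
For small $t$ this is nonzero, so adjoining $x_j$ to the independent vectors
of $B$ preserves independence. Moreover,
\[
P_A=P_B+\frac{uu^\top}{u^\top u}
=D_{m-1}+e_me_m^\top+O(t_j)=D_m+O(t_j).\qedhere
\]
\end{proof}

\subsection{Proof of main results}
It remains to pass from one successful run to almost all runs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
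It suffices to treat uniformly distributed directions. Indeed, for any other
permitted choice the joint law of the directions has a density with respect
to the uniform case, namely the product of the conditional densities.

For $y_1,\dots,y_n\in\R^d$, define vectors $p_1,\dots,p_n$ in turn as
follows. If $W_j$ is empty, put $p_j=y_j$. Otherwise let $R$ be the matrix
with columns $p_i$, $i\in W_j$, let $C=R^\top R$, and put
\[
p_j=\det(C)\,y_j-R\,\adj(C)\,R^\top y_j,
\]
where $\adj$ is the adjugate. The entries of each $p_j$ are polynomials in
those of $y_1,\dots,y_n$. If the columns of $R$ are independent, then
$p_j=\det(C)(I-RC^{-1}R^\top)y_j$ is a positive multiple of the projection of
$y_j$ onto their orthogonal complement. If they are dependent, then
$\det(C)=0$ and $C\adj(C)=0$; since $R$ and $C$ have the same kernel,
$R\adj(C)=0$ and so $p_j=0$. The projection of a standard Gaussian vector
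onto a nonzero subspace has uniformly distributed direction. Hence, when the
$y_j$ are drawn independently from the standard Gaussian distribution,
$(p_1,\dots,p_n)$ is a run of uniform LSS.

Let $A$ be admissible, and consider the polynomial
\[
f_A(y_1,\dots,y_n)=\det\,[\,p_a^\top p_b\,]_{a,b\in A},
\]
which is nonzero exactly where the $p_a$, $a\in A$, are independent.
Evaluate it at $y_j=\gamma(t_j)$, with $t$ so small that the independence in
Lemma~\ref{lem:flag} holds for all of the finitely many admissible sets.
These include every $W_j$, so by induction on $j$ each $p_j$ is a positive
multiple of the vector $x_j$ of \eqref{eq:run}. They also include $A$, so
$f_A\ne0$ at this point. Thus $f_A$ is not the zero polynomial, and at a
Gaussian point it is nonzero with probability $1$. In view of
Proposition~\ref{prop:admissible}, uniform LSS succeeds strongly.
\end{proof}

The corollary follows as in \cite[\S\S3.4--3.5]{Hall2026}. The argument is
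included for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $x_1,\dots,x_n$ now be the output of uniform LSS, which is an orthogonal
representation by construction. Suppose that $i<j$ and $i\sim j$. By the
theorem, the choices before step $j$ almost surely place $x_i$ outside the
span of the independent vectors of $W_j$. Then $S_j\cap x_i^\perp$ is a
proper subspace of $S_j$, which $x_j$ almost surely avoids. So with
probability $1$ the Gram matrix $T$ has pattern $G$, every $x_j$ is nonzero,
and every $T[W_j]$ is invertible. Such a $T$ is upper-zero generic and has
nullity at least $n-d=\deg(n)$, which gives $\gdel(G)\le\M_+^u(G)$.

Next let $T$ be any upper-zero generic matrix, and suppose that a nonzero
symmetric $X$ satisfies $T\circ X=I\circ X=TX=0$. If column $j$ is the last
nonzero column of $X$, then by symmetry and the two entrywise conditions it is
supported on $\{i<j:T_{ij}=0\}$. The columns of $T$ with these indices are
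independent, contradicting $TX=0$. Thus $T$ has SAP, a property that does not
depend on the vertex ordering, and $\M_+^u(G)\le\nu(G)$. The remaining
inequalities hold by definition.
\end{proof}

\section{Generalizations and concluding remarks}
\label{sec:more}

\subsection{The role of the ordering}
Greediness enters only through Proposition~\ref{prop:admissible}.
The example of failure in \cite[\S3.2]{Hall2026} shows what happens without
it. There $d=2$, $W_2=\{1\}$, $W_3=\{2\}$, and $W_4=\{3\}$. The set $W_3$ is
not admissible, and under \eqref{eq:run} its span tends to the second
coordinate axis instead of the first. In every run $x_3$ is parallel to $x_1$,
so $x_4$ is orthogonal to $x_1$ although $1\sim4$.

\subsection{Explicit representations and other infinite fields}
The Flag Lemma remains true when smallness is replaced by divisibility.
This removes both limits and randomness from the existence statement. It also
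gives the extension to other fields that is anticipated in
\cite[\S6.3]{Hall2026}. Over an arbitrary field, orthogonality refers to the
form $x^\top y$, and $P_A$ is defined whenever $T[A]$ is invertible.

\begin{proposition}
\label{prop:fields}
Assume the hypotheses of Theorem~\ref{thm:main}. Let either $K=\mathbb{Q}$
and $t=2$, or $K=F(t)$ with $F$ a field and $t$ an indeterminate. Then
\eqref{eq:run} defines a faithful orthogonal representation of $G$ in $K^d$
whose Gram matrix is upper-zero generic.
\end{proposition}

\begin{proof}
Let $\mathcal{O}\subset K$ be the ring of fractions with denominator not
divisible by $t$, and read $O(s)$ as ``having all entries in
$s\mathcal{O}$''. The induction of Lemma~\ref{lem:flag} now shows that
$x_1,\dots,x_j$ are defined and that every admissible $A\subseteq[j]$ has
$T[A]$ invertible and $P_A=D_{|A|}+O(t_j)$. The calculation is unchanged,
because $u^\top u=1+O(t_j)$ is a unit of $\mathcal{O}$, and invertibility
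follows from
\[
\det T[A]=t_j^{\,2(m-1)}\,(u^\top u)\,\det T[B].
\]
In particular $T[W_j]$ is invertible. The set $W_j\cup\{j\}$ is also
admissible, by the proof of Proposition~\ref{prop:admissible}, and its Gram
determinant is $(x_j^\top x_j)\det T[W_j]$. Hence $x_j^\top x_j\ne0$.

Only faithfulness remains. Let $i<j$ with $i\sim j$, and put $k=k_j$ and
$z=(I-P_{W_j})x_i$. Both $W_j$ and $W_j\cup\{i\}$ are admissible subsets of
$[j-1]$. Therefore $z^\top z=\det T[W_j\cup\{i\}]/\det T[W_j]$ is nonzero, and
\[
\frac{zz^\top}{z^\top z}=P_{W_j\cup\{i\}}-P_{W_j}
=e_{k+1}e_{k+1}^\top+O(t_j^{\,d}).
\]
This matrix sends $\gamma(t_j)$ to $t_j^{\,k}e_{k+1}+O(t_j^{\,d})$, which is
nonzero because $k<d$. It follows that
$x_i^\top x_j=z^\top\gamma(t_j)\ne0$.
\end{proof}

If $F$ is infinite, then some value of $t$ in $F$ avoids the poles of the
entries of the $x_j$ and the zeros of the nonzero entries of $T$.
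Substituting it gives a symmetric matrix over $F$ with pattern $G$ and rank at
most $d$. Thus nullity at least $\gdel(G)\ge\delta(G)$ is attained over every
infinite field. The rational representation is explicit but not efficient,
since $t_1=2^{d^{n-1}}$.

\end{document}
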